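\documentclass[11pt]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\cdel}{c_{\mathrm{del}}}
\newcommand{\crel}{c_{\mathrm{rel}}}
\newcommand{\Solve}{\textsc{Solve}}
\newcommand{\op}[1]{\mathtt{(}_{#1}}
\newcommand{\cl}[1]{\mathtt{)}_{#1}}

\begin{document}

\title{Tree Edit Distance in $O(n^3)$ Time by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Demaine, Mozes, Rossman and Weimann showed that the edit distance between
ordered trees with $n\ge m$ vertices can be computed in
$O(nm^2(1+\log\frac nm))=O(n^3)$ time and $O(nm)$ space, and that no
decomposition strategy is asymptotically faster. We give a simpler proof that
uses no heavy paths. The algorithm writes the larger forest as a string of
parentheses, cuts the string in the middle, and recurses on the two halves.
Its running time satisfies $T(n,m)\le 2T(n/2,m)+O(nm^2)$, and the bound
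follows at once. We also obtain the matching lower bound from a single pair of
trees, without case analysis.
\end{abstract}

\section{Introduction}

XML documents, parse trees and RNA secondary structures are all modeled by
rooted ordered trees with labeled vertices, and the standard way to compare
two such trees is their \emph{edit distance}~\cite{Bille,Tai}. One may relabel
a vertex, delete a vertex (its children take its place), or insert a vertex,
touching each vertex at most once. Deleting or inserting $v$ costs $\cdel(v)$,
and changing the label of $v$ to that of $w$ costs $\crel(v,w)$. The distance
$\delta(F,G)$ is the least total cost of turning $F$ into $G$. The costs may
be arbitrary functions of the labels; we assume only that they can be looked
up, added and compared in constant time. We write $n\ge m$ for the sizes of
$F$ and $G$, and take logarithms to base~2.

\paragraph{Previous results.}
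Tai~\cite{Tai} solved the problem in $O(n^6)$ time. Zhang and
Shasha~\cite{ZS} reached $O(n^4)$ with a recurrence that can be applied at
either end of a pair of forests. Klein~\cite{Klein} chose the end according to
a heavy path decomposition of one tree and obtained $O(nm^2\log n)$. Dulucq
and Touzet~\cite{DT} called any rule for making this choice a
\emph{decomposition strategy}. Demaine, Mozes, Rossman and
Weimann~\cite{DMRW06,DMRW09} then proved that the best strategy costs
$\Theta(nm^2(1+\log\frac nm))$ in the worst case.

Their algorithm uses heavy paths in both trees. Removing a heavy path leaves
many subtrees of unequal sizes. The analysis therefore first proves a bound of
$4(nm)^{3/2}$ by induction, and then refines it by separating large light
subtrees from small ones and counting light ancestors. Dudek and
Gawrychowski~\cite{DG} give a simpler analysis of the same heavy path
algorithm. They also treat unrooted trees, which we do not consider.

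Faster algorithms are now known outside this framework, starting with
Mao's~\cite{Mao} for unit costs. The weighted problem is equivalent to
all-pairs shortest paths under subcubic reductions~\cite{BGMW,NPSVXY}, and
Alman and Vassilevska Williams~\cite{AV} recently gave a truly subcubic
algorithm for the latter. These methods rest on fast min-plus products and are
much more elaborate.

\paragraph{Our results.}
We reprove the theorem of Demaine et al.: the distance and an optimal edit
script can be computed in $O(nm^2(1+\log\frac nm))$ time and $O(nm)$ space
(Theorem~\ref{thm:upper}), and this is the optimal cost of a decomposition
strategy (Theorems~\ref{thm:upper} and~\ref{thm:lower}). No earlier result is
used without proof.

The upper bound comes from one observation. Cut the parenthesis string of the
larger forest in the middle. The vertices on either side form a forest of at
most half the size, and the vertices that straddle the cut are nested, so they
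form a path. Two recursive calls handle the two sides, and $O(nm^2)$ more work
handles the path. Thus
\[
  T(n,m)\le 2\,T(n/2,m)+O(nm^2),
\]
as in textbook divide and conquer. There is no tree decomposition to construct
and no amortized count of subproblems.

The other ingredients are inherited. The recurrence is Zhang and Shasha's.
Indexing subforests by substrings, and sweeping along a path against all
subforests of the other tree, are Klein's ideas (see also~\cite{KS,Mao}).
Always splitting the larger forest, and arranging the sweep to fit in $O(nm)$
space, are due to Demaine et al.~\cite{DMRW06,DMRW09}. Pawlik and
Augsten~\cite{PA} allow paths other than heavy ones, Nogler et
al.~\cite{NPSVXY} also reduce the problem to one along paths, and halving a
string is familiar from Hirschberg's algorithm~\cite{Hir}. What is new, to our
knowledge, is to let the midpoint select the path and to treat everything off
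the path as just two forests. Our lower bound streamlines the second of the
two constructions in~\cite{DMRW06} and makes the first unnecessary.

\paragraph{Roadmap.}
Section~\ref{sec:pre} derives the recurrence and defines strategies.
Section~\ref{sec:alg} gives the algorithm and its analysis,
Section~\ref{sec:lower} gives the lower bound, and Section~\ref{sec:end}
concludes.

\section{Background and Framework}\label{sec:pre}

We identify an ordered forest $X$ with its balanced string of parentheses,
which has one matching pair $\op{v}\cdots\cl{v}$ for each vertex $v$. We write
$|X|$ for the number of vertices, $XY$ for concatenation, and $X_v$ for the
subtree rooted at $v$. Deleting $v$ erases its two parentheses and gives
$X-v$.

An insertion into one forest can be viewed as a deletion from the other. So
$\delta(X,Y)$ is the least cost of a \emph{solution} of the following form:
delete vertices from $X$ and $Y$ so that the remaining strings have the same
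shape, and pay $\cdel$ for each deleted vertex and $\crel$ for each pair of
corresponding survivors.

A \emph{subforest} is the result of repeatedly deleting a leftmost or
rightmost root. A subforest that contains a vertex contains all of its
descendants. For $v\in F$ and $w\in G$, put
\[
  \Delta(v,w)=\delta(F_v-v,\;G_w-w).
\]

\subsection{Zhang and Shasha's Recurrence}

\begin{lemma}[\cite{ZS}]\label{lem:rec}
We have $\delta(\emptyset,\emptyset)=0$. Otherwise, let $X$ and $Y$ be
subforests of $F$ and $G$, and let $v$ and $w$ be their leftmost roots, or
else their rightmost roots. Then
\[
\delta(X,Y)=\min\begin{cases}
  \delta(X-v,\,Y)+\cdel(v),\\
  \delta(X,\,Y-w)+\cdel(w),\\
  \delta(X-F_v,\,Y-G_w)+\Delta(v,w)+\crel(v,w),
\end{cases}
\]
where a term is omitted if it mentions a root of an empty forest.
\end{lemma}

\begin{proof}
Take leftmost roots; the other side is symmetric. The first two terms are the
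least costs of solutions that delete $v$ and $w$, respectively. If both
survive, their parentheses begin the two remaining strings, so $v$ corresponds
to $w$. The rest of the solution is then an arbitrary solution for the insides
of $v$ and $w$, together with an arbitrary solution for what follows them.
\qed
\end{proof}

\subsection{Klein's Intervals}

For $0\le i\le j\le 2|Y|$, let $Y[i,j]$ consist of the vertices of $Y$ with
both parentheses in positions $i+1,\dots,j$. For $i<j$ we have
$Y[i,j]=Y[i+1,j]$, unless position $i+1$ opens a vertex $w$ that closes at a
position $i'\le j$. In that case $w$ is the leftmost root of $Y[i,j]$, and
\begin{equation}\label{eq:int}
  Y[i,j]-w=Y[i+1,j],\qquad Y[i,j]-Y_w=Y[i',j].
\end{equation}
The mirror statement holds at the right end. Hence the subforests of $Y$ are
exactly the forests $Y[i,j]$. Note that removals on the left do not change
$j$, and removals on the right do not change $i$.

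\subsection{The Strategy Framework}

\begin{definition}[\cite{DT}]
A \emph{strategy} $S$ for $F$ and $G$ assigns a side, left or right, to every
pair of subforests. Its \emph{relevant subproblems} are the pairs reached from
$(F,G)$ by repeatedly applying Lemma~\ref{lem:rec} on the assigned side. Here
the term $\Delta(v,w)$ leads to the pair $(F_v-v,G_w-w)$.
\end{definition}

As usual, subforests are compared as sets of vertices, and the cost of a
strategy is its number of relevant subproblems.

\section{The Algorithm}\label{sec:alg}

The algorithm fills in the $n\times m$ table $\Delta$. Fix a nonempty
subforest $Y$ of $G$, and call the array of all values $\delta(Z,Y[i,j])$ the
\emph{row} of $Z$. A row has $O(|Y|^2)$ entries. The row of $\emptyset$ can be
computed in $O(|Y|^2)$ time by Lemma~\ref{lem:rec}. The next lemma updates a
row as $Z$ grows. All forests in it other than $Y$ are subforests of $F$.

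\begin{lemma}\label{lem:grow}
Suppose that the rows of $Z$ and $\emptyset$ are known.
\begin{enumerate}
\item[(a)] If $\Delta$ is known on $U\times Y$, then the row of $UZ$, or of
$ZU$, can be computed in $O((|U|+1)|Y|^2)$ time and $O((|U|+|Y|)|Y|)$ space.
\item[(b)] If $Z=F_v-v$, then the values $\Delta(v,w)$ for $w\in Y$, and the
row of $F_v$, can be computed in $O(|Y|^2)$ time and space.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U^h$ be $U$ after $h$ deletions of the leftmost root. Fix $j$ and
tabulate $\delta(U^hZ,Y[i,j])$ for $0\le h\le|U|$ and $0\le i\le j$. The
entries with $h=|U|$ are in the row of $Z$. For $h<|U|$, the leftmost root $v$
of $U^hZ$ lies in $U$; removing $v$ increases $h$ by $1$, and removing $F_v$
increases it by $|F_v|$. So Lemma~\ref{lem:rec} on the left, with
\eqref{eq:int}, gives each entry in constant time from $\Delta$ and from
entries with larger $h$ or $i$. Keep the entries with $h=0$ and reuse the
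table for the next $j$. The case of $ZU$ is the mirror image, with $i$ fixed.

(b) Each $\Delta(v,w)=\delta(Z,G_w-w)$ is an entry of the row of $Z$. Now
Lemma~\ref{lem:rec} on the left gives $\delta(F_v,Y[i,j])$ in constant time
from these values, the rows of $Z$ and $\emptyset$, and
$\delta(F_v,Y[i+1,j])$. \qed
\end{proof}

\paragraph{The Algorithm.}
Given subforests $X$ of $F$ and $Y$ of $G$, the procedure $\Solve(X,Y)$ fills
in $\Delta$ on $X\times Y$. It returns at once if either forest is empty. We
describe it for $|X|\ge|Y|$; otherwise $F$ and $G$ exchange roles, here and in
Lemma~\ref{lem:grow}.
\begin{enumerate}
\item[(1)] Cut the string $X$ in the middle. The vertices $v_1,\dots,v_k$
($k\ge0$) with one parenthesis on each side are nested, so
\[
  X=L_0\,\op{v_1}\,L_1\cdots\op{v_k}\,L_k\;\Big|\;
    R_k\,\cl{v_k}\cdots R_1\,\cl{v_1}\,R_0
\]
with balanced, possibly empty, strings $L_t$ and $R_t$. Let $L=L_0\cdots L_k$
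and $R=R_k\cdots R_0$.
\item[(2)] Call $\Solve(L,Y)$ and $\Solve(R,Y)$.
\item[(3)] Grow a forest $Z$ outward from the cut, maintaining its row by
Lemma~\ref{lem:grow}. Start with $Z=\emptyset$. For $t=k,\dots,0$, prepend
$L_t$, append $R_t$, and, if $t>0$, enclose the result in the parentheses
of~$v_t$.
\end{enumerate}

The forests $L$ and $R$ are the subforests given by the two halves of the
string. Each half has $|X|$ symbols, so $|L|,|R|\le|X|/2$. By induction,
step~(2) fills in $\Delta$ for the vertices of $L$ and $R$, which is what
Lemma~\ref{lem:grow}(a) needs in step~(3). Just before it is enclosed in
$v_t$, the forest $Z$ equals $F_{v_t}-v_t$, so Lemma~\ref{lem:grow}(b) applies
and fills in $\Delta$ for $v_t$. This accounts for every vertex of $X$. At the
end $Z=X$, and its row contains $\delta(X,Y)$. Thus $\Solve(F,G)$ computes
$\delta(F,G)$.

\paragraph{Time Complexity.}
Since $|L|+|R|+k=|X|$, steps (1) and (3) take $O(|X||Y|^2)$ time. For real
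$x,y>0$, let $T(x,y)=T(y,x)$ be the worst running time on two nonempty
forests, one with at most $x$ vertices and the other with at most $y$. It is
$0$ if $x<1$ or $y<1$. When $x\ge y$, the larger forest has at most $x$
vertices and the smaller at most $y$. So, for a constant $c$,
\begin{equation}\label{eq:T}
  T(x,y)\le 2\,T(x/2,y)+cxy^2\qquad(x\ge y).
\end{equation}
Applying \eqref{eq:T} once to each argument gives
$T(y,y)\le 4\,T(y/2,y/2)+\frac32cy^3$. Hence, by induction,
\[
  T(y,y)\le 3cy^3 .
\]
For unequal sizes, unroll \eqref{eq:T} for $\ell=\lceil\log\frac nm\rceil$
levels, until the first argument is at most $m$. Each level contributes
$cnm^2$, and $2^\ell<2n/m$, so
\[
  T(n,m)\le \ell\,cnm^2+2^\ell\,T(m,m)\le(\ell+6)\,cnm^2 .
\]

\paragraph{Space Complexity.}
Step (3) keeps a constant number of rows and one working table, so it uses
$O(|X||Y|)=O(nm)$ space. It starts only after the recursive calls have
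returned, so all calls can share this space. A pending call stores just its
strings. These take $O(n)$ space in total, because the larger size at least
halves every two levels.

\paragraph{The Edit Script.}
Once $\Delta$ is known, Lemma~\ref{lem:rec} on the left tabulates all values
$\delta(F[i,2n],G[j,2m])$ in $O(nm)$ time. Trace an optimal sequence of
choices through this table and discard the table. Then repeat on
$(F_v-v,G_w-w)$ for each pair $(v,w)$ that was matched by the third term. At
most $m$ pairs are ever matched, so this takes $O(nm^2)$ time and $O(nm)$
space.

\paragraph{The Strategy.}
Every pair that $\Solve(F,G)$ evaluates, other than $(\emptyset,\emptyset)$,
is first obtained by one application of Lemma~\ref{lem:rec} to pairs evaluated
earlier. Let $S$ assign to it the side used on that occasion, and define $S$
arbitrarily elsewhere. The evaluated pairs include $(F,G)$ and are closed
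under the recursion of $S$, so they include all of its relevant subproblems.
We have proved the following.

\begin{theorem}\label{thm:upper}
For ordered trees with $n\ge m$ vertices and arbitrary costs, the edit
distance and an optimal edit script can be computed in
$O(nm^2(1+\log\frac nm))=O(n^3)$ time and $O(nm)$ space. Moreover, the
computation follows a strategy with $O(nm^2(1+\log\frac nm))$ relevant
subproblems.
\end{theorem}

\section{A Matching Lower Bound for Strategies}\label{sec:lower}

As in~\cite{DMRW06}, we first find subproblems that no strategy avoids, and
then count the subproblems reached from them by deletions. Fix any strategy
$S$.

\begin{lemma}\label{lem:all}
For all $v\in F$ and $w\in G$, the pair $(F_v-v,G_w-w)$ is relevant.
\end{lemma}

\begin{proof}
Among the relevant pairs $(X,Y)$ with $v\in X$ and $w\in Y$, such as $(F,G)$,
take one that minimizes $|X|+|Y|$. Its roots on the side $S(X,Y)$ must be $v$
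and $w$, since deleting any other root would give a smaller such pair. The
third term of Lemma~\ref{lem:rec} now leads to $(F_v-v,G_w-w)$. \qed
\end{proof}

Given integers $n\ge m\ge1$, let $F$ be the complete binary tree of height
$H=\lceil\log n\rceil+1$, where leaves have height $0$. Let $G$ have a central
path $w_m,\dots,w_0$, where $w_0$ is a leaf and each other $w_t$ has three
children: a leaf, $w_{t-1}$, and another leaf, in this order. Then
$3n\le|F|\le 8n$ and $|G|=3m+1$. Say that a pair $(X,Y)$ \emph{belongs to}
$(v,w)$ if $v$ is the lowest common ancestor of the vertices of $X$, and $w$
is that of the vertices of $Y$.

\begin{lemma}\label{lem:count}
Let $v\in F$ have height $h$, and suppose that $s=2^{h-1}\ge m$. For each
$1\le t\le m$, at least $st$ relevant subproblems belong to $(v,w_t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:all}, the pair $(X^0,Y)=(F_v-v,\,G_{w_t}-w_t)$ is relevant.
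For $0\le p<s$, let $d_p=S(X^p,Y)$, and let $X^{p+1}$ be $X^p$ without its
root on side $d_p$. From each $(X^p,Y)$, branch off for $t$ further deletions,
always on the side that $S$ prescribes: delete from the second forest when
that side is $d_p$, and from the first forest otherwise. Let $P(p,q)$ be the
relevant pair reached after $q$ of these deletions, for $1\le q\le t$.

Each branch begins with a deletion from the second forest. So in $P(p,q)$ the
first forest has lost at most $(s-1)+(t-1)\le 2s-2$ vertices. It therefore
still meets both trees of $X^0$, which have $2s-1$ vertices each. The second
forest has lost between $1$ and $t$ vertices, all from side $d_p$. It
therefore lacks the leaf child of $w_t$ on that side, but retains the opposite
leaf child and some of the $3t-2\ge t$ vertices of $G_{w_{t-1}}$. Hence all
the deletions are possible, and $P(p,q)$ belongs to $(v,w_t)$.

Finally, $P(p,q)$ determines $p$ and $q$. The missing leaf child of $w_t$
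reveals the side $d=d_p$. The branch never deletes from the first forest on
side $d$, so the tree of $X^0$ on that side has lost exactly
$|\{p'<p:d_{p'}=d\}|$ vertices. Among the indices with $d_p=d$, this number
determines $p$. The total number of missing vertices is $p+q$, which
determines $q$. \qed
\end{proof}

\begin{theorem}\label{thm:lower}
For all $n\ge m\ge1$ there are trees with $\Theta(n)$ and $\Theta(m)$ vertices
on which every strategy has at least $\frac14nm^2(1+\log\frac nm)$ relevant
subproblems.
\end{theorem}

\begin{proof}
A subproblem belongs to at most one pair of vertices, so the counts in
Lemma~\ref{lem:count} add up. There are $2^{H-h}$ vertices of height $h$, so
each height $h\le H$ with $2^{h-1}\ge m$ contributes at least
$2^{H-h}\cdot2^{h-1}\sum_{t=1}^m t\ge nm^2/2$ subproblems. The number of these
heights is
\[
  \lceil\log n\rceil-\lceil\log m\rceil+1\;\ge\;
  \max\{1,\log\tfrac nm\}\;\ge\;\tfrac12(1+\log\tfrac nm).
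\]
Multiplying the two bounds gives the claim. \qed
\end{proof}

\section{Conclusions}\label{sec:end}

The optimal decomposition bound for tree edit distance needs no heavy paths:
it is enough to bisect the longer parenthesis string. The recurrence also
explains the form of the bound. Each of the roughly $\log\frac nm$ halvings
that equalize the two sizes costs $O(nm^2)$, and from then on the costs
decrease geometrically. The same cut may be useful in other dynamic programs
on nested structures that now rely on heavy paths.

\end{document}
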